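# Weighted canonical projections without the Beilinson complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canonaco proved that good birational weighted canonical projections of surfaces of general type correspond to symmetric morphisms of explicit vector bundles satisfying a rank condition. His proof rests on a weighted version of Beilinson's theorem. We prove the same result, including minimality, the multiplicities of all the summands and the converse, from the Koszul complex, duality and the Auslander–Buchsbaum formula. We also determine when an exceptional correction in his formula for the multiplicities is needed, and show that it does occur.

## Introduction

Let $S_0$ be a minimal surface of general type with canonical ring $R$. Four sections $\sigma_i\in R_{w_i}$ without common zeros make $R$ a finite module over a weighted polynomial ring $P$, and they define a morphism $\phi$ to a weighted projective $3$-space. Suppose that $\phi$ is birational onto its image. For regular surfaces Catanese [C] showed that $R$ is the cokernel of a symmetric matrix over $P$, whose minors detect the ring structure.

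If $S_0$ is irregular, $R$ is not Cohen–Macaulay, and free modules have to be replaced by vector bundles. This was done by Catanese and Schreyer [CS] on $\mathbb P^3$, and by Canonaco [Ca, Theorem 3.5.1] for arbitrary weights. With $s=\sum w_i$, the outcome is a minimal symmetric resolution
$$0\to(\mathcal O\oplus\mathcal E)^\vee(-1-s)\to\mathcal O\oplus\mathcal E\to\phi_*\mathcal O_S\to0,$$
where $\mathcal E$ is an explicit sum of line bundles and of copies of $\Omega^1(-1)$ and $\Omega^2$. Both proofs start from the Beilinson complex. In [Ca] this requires a description of the derived category of weighted projective space and a theory of minimal complexes in it. The four-term complex so obtained is then shortened by two mapping cones and a cancellation carried out summand by summand.

Here the two-term resolution is constructed directly, in three steps.

1. We map copies of $\Omega^1(-1)$ and $\Omega^2$ to $\phi_*\mathcal O_S$ so as to realize prescribed cohomology classes, and we add a minimal set of sections. Each intermediate cohomology module of the kernel then lives in a single degree. This forces the kernel to be a sum of bundles of the same kind.
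2. Such a resolution is unique, hence isomorphic to its transpose.
3. Along the image surface the cofactor matrix has the form $(\lambda v_iv_j)$. This one identity gives the symmetry and the equivalence of the rank condition with the ring condition. There is no sign to determine and no conductor to study.

The multiplicities are read off afterwards from one long exact sequence.

Several ideas come from earlier work. Dividing the intermediate cohomology between the terms of a resolution, by means of Horrocks' theory [Ho], is Walter's method [W]. It was applied to symmetric sheaves of codimension one on ordinary projective spaces in [CC] and [EPW]. The deduction of uniqueness from an $\operatorname{Ext}^1$ vanishing, followed by averaging, is in [CS] and [Ca]. The use of cofactors goes back to [C]; see also [JS] and [KU]. The complexes of 1.3 and their properties are due to Canonaco, and we reprove what we need by a degree count. Our contribution is the direct construction with these particular summands, and the resulting short proof for all weights.

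Chapter 1 deals with vector bundles, and chapter 2 proves the theorem (2.5.1). They use no result of [Ca]. One exceptional clause in Canonaco's definition of $\mathcal E$ is worded in terms of Beilinson complexes, and we replace it by an explicit condition on the $\sigma_i$. The appendix, which is not needed for the proof of 2.5.1, checks that the two wordings agree.

## 1. Vector bundles on $\overline{\mathbb P}(w)$

The field $\mathbb K$ is algebraically closed of characteristic $\ne2$. Let $P=\mathbb K[x_0,\dots,x_3]$ with $\deg x_i=w_i>0$, and set
$$\mathfrak m=(x_0,\dots,x_3),\qquad p_l=\dim P_l,\qquad w_I=\sum_{i\in I}w_i,\qquad s=w_0+\dots+w_3 .$$
As in [Ca], $\overline{\mathbb P}=\overline{\mathbb P}(w)$ is $\operatorname{Proj}P$ with the graded structure sheaf $\bigoplus_l\mathcal O(l)$. A *sheaf* is a coherent graded sheaf on $\overline{\mathbb P}$, or equivalently a $\mathbb G_m$-equivariant coherent sheaf on $\mathbb A^4\setminus\{0\}$. The groups $\operatorname{Hom}$, $\operatorname{Ext}^i$, $H^i$ are taken in degree $0$, and $H^i_*(\mathcal H)=\bigoplus_lH^i(\mathcal H(l))$. A vector bundle is *split* if it is a sum of line bundles $\mathcal O(l)$. For vector bundles and their morphisms we write
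$$\mathcal H^*=\mathcal H^\vee(-1-s).$$

### 1.1. Classical facts

**(A)** Čech cohomology on the cover $\{x_i\neq0\}$ gives $H^0_*(\mathcal O)=P$, $H^1_*(\mathcal O)=H^2_*(\mathcal O)=0$ and $H^3(\mathcal O(l))=P_{-l-s}^\vee$. For a finite graded module $M$ and $i>0$ it gives $H^i_*(\widetilde M)=H^{i+1}_{\mathfrak m}(M)$. By local duality [BH, 3.6.19], the graded dual of $H^i_{\mathfrak m}(M)$ is the graded module $\operatorname{Ext}^{4-i}_P(M,P(-s))$.

**(B)** For a bounded complex $\mathcal H$ of vector bundles, the pairing $H^i(\mathcal H)\times H^{3-i}(\mathcal H^\vee(-s))\to H^3(\mathcal O(-s))=\mathbb K$ is perfect. The syzygy theorem and the five lemma reduce this to the case of $\mathcal O(l)$. In particular
$$H^i(\mathcal H^*(l))=H^{3-i}(\mathcal H(1-l))^\vee .$$

**(C)** A vector bundle with $H^1_*=H^2_*=0$ is split [Ho]. Indeed, its module $H^0_*$ is finite of depth $4$, hence free by the Auslander–Buchsbaum formula.

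**(D)** As Hom spaces are finite dimensional, indecomposable sheaves have local endomorphism rings and the Krull–Schmidt theorem holds [At]. The morphisms having no invertible component between indecomposable summands form a two-sided ideal, the *radical*. If $u$ is an endomorphism in the radical, then $1+u$ is invertible [ASS, A.3].

### 1.2. Elementary bundles

Let $\mathcal K$ be the Koszul complex of $x_0,\dots,x_3$, with $\mathcal K_j=\bigoplus_{\#I=j}\mathcal O(-w_I)$ in position $-j$. It is exact, and it breaks into sequences
$$0\to\Omega^j\to\mathcal K_j\to\Omega^{j-1}\to0,\tag{$E_j$}$$
where $\Omega^0=\mathcal O$ and $\Omega^3=\mathcal O(-s)$. The self-duality of $\mathcal K$ gives $\Omega^1(-1)^*\cong\Omega^2$.

By $(E_1)$ and (B), the only intermediate cohomology of $\Omega^j$ for $j=1,2$ is $H^j_*(\Omega^j)=\mathbb K$, in degree $0$. Hence $H^0_*(\mathcal K_{j+1})\to H^0_*(\Omega^j)$ is onto. So $H^0_*(\Omega^1(-1))$ is generated in the degrees $1+w_i+w_j$ with $i<j$, and $H^0_*(\Omega^2)$ in the degrees $s-w_i$. All these degrees are at least $3$.

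**Lemma 1.2.1.** *For $j=1,2$ the bundle $\Omega^j$ is indecomposable. For $u\in\operatorname{End}(\Omega^j)$ the following are equivalent: $u$ is not invertible; $H^j(u)=0$; $u$ factors through a split bundle.*

*Proof.* In a nontrivial decomposition of $\Omega^2$ one summand would be split, by (C). So the identity of some $\mathcal O(l)$ would factor through $\Omega^2$. Now, as in [Ca, 2.3.4], a map $\mathcal O(l)\to\Omega^2$ lifts to $\mathcal K_3$, and a map $\Omega^2\to\mathcal O(l)$ extends to $\mathcal K_2$ because $\operatorname{Ext}^1(\Omega^1,\mathcal O(l))=H^1(\Omega^2(l+s))=0$. The composite is thus an element of $\mathfrak m$, a contradiction. Hence $\Omega^2$ is indecomposable, and by duality so is $\Omega^1$.

The local ring $\operatorname{End}(\Omega^j)$ maps onto $\operatorname{End}H^j(\Omega^j)=\mathbb K$, which gives the first equivalence. A map factoring through a split bundle is zero on $H^j$. Conversely, an endomorphism of $\Omega^1$ which kills the class of $(E_1)$ in $H^1(\Omega^1)$ extends to $\mathcal K_1$. The case of $\Omega^2$ is dual. ∎

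**Definition 1.2.2.** A bundle is *elementary* if it is a sum of line bundles $\mathcal O(l)$ and of copies of $\Omega^1(-1)$ and $\Omega^2$. A morphism of elementary bundles is *minimal* if its components $\mathcal O(l)\to\mathcal O(l)$ vanish and its components $\Omega^1(-1)\to\Omega^1(-1)$ and $\Omega^2\to\Omega^2$ factor through split bundles.

This is the notion of minimality used in [Ca]. By 1.2.1, the minimal morphisms are exactly those in the radical.

**Lemma 1.2.3.** *Let $\mathcal H$ be a sheaf with $H^1(\mathcal H(l))=0$ for $l\ge2$. Every class in $H^1(\mathcal H(1))$ comes from $H^1(\Omega^1)$ under some map $\Omega^1(-1)\to\mathcal H$. Every class in $H^2(\mathcal H)$ killed by $\mathfrak m$ comes from $H^2(\Omega^2)$ under some map $\Omega^2\to\mathcal H$.*

*Proof.* Use the naturality of the connecting maps in the exact sequences
$$\operatorname{Hom}(\Omega^1(-1),\mathcal H)\to H^1(\mathcal H(1))\to\textstyle\bigoplus_iH^1(\mathcal H(1+w_i))=0,$$
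$$\operatorname{Ext}^1(\Omega^1,\mathcal H)\to H^2(\mathcal H)\xrightarrow{(x_i)}\textstyle\bigoplus_iH^2(\mathcal H(w_i)),$$
$$\operatorname{Hom}(\Omega^2,\mathcal H)\to\operatorname{Ext}^1(\Omega^1,\mathcal H)\to\textstyle\bigoplus_{i<j}H^1(\mathcal H(w_i+w_j))=0,$$
which come from $(E_1)$ and $(E_2)$. ∎

On $\mathbb P^3$ the next statement is a case of Horrocks' correspondence.

**Proposition 1.2.4.** *A vector bundle $\mathcal H$ is elementary if and only if $H^1_*(\mathcal H)$ is concentrated in degree $1$ and $H^2_*(\mathcal H)$ in degree $0$.*

*Proof.* Necessity is clear. The condition passes to direct summands and, by (B), to $\mathcal H^*$. So let $\mathcal H$ be indecomposable and not split. By (C), after exchanging $\mathcal H$ and $\mathcal H^*$ if necessary, $H^1(\mathcal H^*(1))\neq0$.

By 1.2.3 there is a map $u:\Omega^1(-1)\to\mathcal H^*$ which is nonzero on $H^1_*$. Then $u^*:\mathcal H\to\Omega^2$ is nonzero on $H^2$. Since $\mathfrak m$ kills $H^2(\mathcal H)$, 1.2.3 gives $v:\Omega^2\to\mathcal H$ with $H^2(u^*v)\ne0$. By 1.2.1 the map $u^*v$ is invertible, so $\mathcal H\cong\Omega^2$. ∎

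**Lemma 1.2.5.** *If $\mathcal F,\mathcal H$ are elementary without summands $\mathcal O(-1)$, then $\operatorname{Ext}^1(\mathcal F,\mathcal H^*)=0$.*

*Proof.* The group is symmetric in $\mathcal F$ and $\mathcal H$, and we may take both indecomposable. For $\mathcal F=\mathcal O(-l)$ with $l\ne1$, it is $H^1(\mathcal H^*(l))=0$. For $\mathcal F=\Omega^1(-1)$, the sequence $(E_1)$ places it between $\bigoplus_i H^1(\mathcal H^*(1+w_i))=0$ and $H^2(\mathcal H^*(1))=0$. There remains $\mathcal F=\mathcal H=\Omega^2$. Here $(E_2)$ and $(E_1)$ give
$$\operatorname{Ext}^1(\Omega^2,\mathcal H^*)\hookrightarrow\operatorname{Ext}^2(\Omega^1,\mathcal H^*)\hookrightarrow H^3(\mathcal H^*)=H^0(\Omega^2(1))^\vee=0.\qquad∎$$

### 1.3. Truncated Koszul complexes

This section serves only to compute multiplicities. Let $3\le m\le s-2$ and put $m'=s+1-m$. Let $\mathcal N_m$ be the subcomplex of $\mathcal K(m)$ formed by the summands $\mathcal O(m-w_I)$ with $w_I-\#I\le m-3$. In the notation of [Ca] it is $\mathcal N^\bullet_{(2-m)}(2)$. Define the hypercohomology functors and the numbers
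$$T^i_m(\mathcal H)=H^i(\mathcal H\otimes\mathcal N_m),$$
$$z^0_m=\#\{i\mid w_i=m\},\qquad z^{-1}_m=\#\{i<j\mid w_i,w_j>1,\ w_i+w_j=m\}.$$

**Lemma 1.3.1.**

1. *For vector bundles $\mathcal H$ there is a natural isomorphism $T^i_m(\mathcal H^*)\cong T^{-i}_{m'}(\mathcal H)^\vee$.*
2. *$T^i_m(\mathcal O)$ has dimension $z^i_m$ for $i=-1,0$, and it vanishes otherwise.*
3. *All $T^i_m$ vanish on $\Omega^1(-1)$, on $\Omega^2$ and on $\mathcal O(-l)$ for $2\le l\le s-1$, except that $T^0_m(\mathcal O(-m))=\mathbb K$.*

*Proof.* A set $I$ is omitted from $\mathcal N_m$ exactly when its complement occurs in $\mathcal N_{m'}$. Hence the self-duality of $\mathcal K$ gives $\mathcal K(m)/\mathcal N_m\cong\mathcal N_{m'}^\vee(1)[4]$. As $\mathcal K$ is exact,
$$T^i_m(\mathcal H^*)=H^{i+3}\big((\mathcal H\otimes\mathcal N_{m'})^\vee(-s)\big),$$
and 1 follows from (B).

Let $0\le l\le s-1$. Only sets with $\#I\le3$ occur in $\mathcal N_m$, so its summands $\mathcal O(n)$ have $n\ge0$. Thus the terms of $\mathcal N_m(-l)$ have no higher cohomology, and $T^\bullet_m(\mathcal O(-l))$ is computed by global sections. These form a subcomplex of the degree $m-l$ part of the Koszul complex of $P$. That part has cohomology $\mathbb K$ if $l=m$, and is exact otherwise. The quotient complex consists of the spaces $P_{m-l-w_I}e_I$, where $e_I$ denotes the Koszul basis, with
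$$I\neq\emptyset,\qquad m-2+\#I\le w_I\le m-l .$$

For $l\ge2$ the quotient is zero, which proves 3 for line bundles.

For $l=1$ it has basis the $e_i$ with $w_i=m-1$. So $T^\bullet_m(\mathcal O(-1))$ sits in position $0$, with basis the corresponding $x_i$. Therefore $\mathcal K_1(-1)\to\mathcal O(-1)$ is an isomorphism on $T_m^\bullet$. This proves 3 for $\Omega^1(-1)$, and then for $\Omega^2$ by 1.

For $l=0$ the quotient is
$$\bigoplus_{i<j,\ w_i+w_j=m}\mathbb Ke_{ij}\longrightarrow\bigoplus_{w_i=m-1}P_1e_i\ \oplus\bigoplus_{w_i=m}\mathbb Ke_i .$$
The $e_{ij}$ with weights $\{1,m-1\}$ map to a basis of the first summand, and the others map to zero. This proves 2. ∎

## 2. The structure theorem

### 2.1. Canonical projections and duality

Let $X_0$ be an integral projective Gorenstein surface and $\mathcal L$ an ample line bundle on it. Let $\sigma_i\in H^0(\mathcal L^{w_i})$, $0\le i\le 3$, have no common zero. They define a finite morphism $\psi$ from $X=(X_0,\bigoplus_{n\in\mathbb Z}\mathcal L^n)$ to $\overline{\mathbb P}$. Graded schemes whose structure sheaf is the sum of the powers of a line bundle are called *standard*. An equivalent condition is that every stalk contains a unit of degree $1$.

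The sheaf $\mathcal A=\psi_*\mathcal O_X$ is associated with the finite $P$-module $B=\bigoplus_n H^0(\mathcal L^n)$. Comparing Čech complexes gives $H^i(\mathcal A(l))=H^i(X_0,\mathcal L^l)$.

**Lemma 2.1.1.** *We have $\mathcal Ext^1(\mathcal A,\mathcal O(-s))\cong\psi_*\big(\bigoplus_n\omega_{X_0}\otimes\mathcal L^n\big)$. The kernel of any surjection from a vector bundle to $\mathcal A$ is a vector bundle.*

*Proof.* By (A) and Serre duality on $X_0$,
$$\operatorname{Ext}^i_P(B,P(-s))=\textstyle\bigoplus_nH^{i-1}(X_0,\omega_{X_0}\otimes\mathcal L^n)\qquad(i=1,2).$$
The case $i=1$ is the first claim. For $i=2$ the module vanishes in large degrees. The higher Ext modules vanish because $B=H^0_*(\mathcal A)$ has depth at least $2$. So the stalks of $\mathcal A$ have projective dimension at most $1$. ∎

Now let $S_0$ be a minimal surface of general type, with invariants $p_g$, $q$, $K^2$, $\chi$, canonical ring $R$ and canonical model $X_0$. We use the following standard results ([Bo], and [Ek] in positive characteristic).

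- $X_0$ has only rational double points, $\omega_{X_0}$ is ample, and $H^i(X_0,\omega^l)=H^i(S_0,\omega^l)$.
- $H^1(S_0,\omega^l)=0$ for $l\ne0,1$, so that $\dim R_2=\chi+K^2$.

Set $S=(S_0,\bigoplus_n\omega^n_{S_0})$. Sections $\sigma_i\in R_{w_i}$ without common zeros define a *good weighted canonical projection* $\phi:S\to Y\subset\overline{\mathbb P}$. Here $Y$ is defined by the irreducible polynomial $f$ generating $\ker(P\to R)$. The projection is *birational* if $R$ and $P/(f)$ have the same field of fractions.

Fix a good birational $\phi$. The above applies with $\mathcal L=\omega_{X_0}$ and $\mathcal A=\phi_*\mathcal O_S$, and 2.1.1 becomes
$$\mathcal Ext^1(\mathcal A,\mathcal O^*)\cong\mathcal A.\tag{2.1}$$
Applying $\mathcal Ext^1(-,\mathcal O^*)$ to $\mathcal O_Y\to\mathcal A$ gives a map $\mathcal A\to\mathcal O_Y(\deg f-1-s)$, which is generically an isomorphism. The image of $1$ is a nonzero element of $P/(f)$, so $\deg f>s$. In particular $P_l\subset R_l$ for $l\le2$.

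### 2.2. Existence and uniqueness of the resolution

**Definition 2.2.1.** An exact sequence $0\to\mathcal G\xrightarrow{\iota}\mathcal F\xrightarrow{\gamma}\mathcal A\to0$ is an *admissible resolution* if $\mathcal F$ and $\mathcal G^*$ are elementary without summands $\mathcal O(-1)$, and $\iota$ is minimal.

By (2.1), the transpose $\iota^*:\mathcal F^*\to\mathcal G^*$ then gives an admissible resolution too.

**Lemma 2.2.2.** *Any two admissible resolutions are isomorphic, by an isomorphism inducing the identity of $\mathcal A$.*

*Proof.* By 1.2.5 there are maps $g:\mathcal F\to\mathcal F'$ and $g':\mathcal F'\to\mathcal F$ over $\mathcal A$. Then $g'g-1$ factors through $\iota$, so it lies in the radical and $g'g$ is invertible. The same holds for $gg'$. ∎

**Proposition 2.2.3.** *There is an admissible resolution with*
$$\mathcal F=\mathcal O\oplus\mathcal E,\qquad\mathcal E=\mathcal O(-2)^{\chi+K^2-p_2}\oplus\Omega^1(-1)^q\oplus(\Omega^2)^{p_g-p_1}\oplus\bigoplus_{m=3}^{s-2}\mathcal O(-m)^{b_m}$$
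*for some $b_m\geq 0$. The image of $H^0_*(\gamma)$ is $R'=P\cdot1+R_{\ge2}$.*

*Proof.* Let $V\subset H^2(\mathcal A)=R_1^\vee$ be the subspace killed by $\mathfrak m$. It is the annihilator of $(\mathfrak mR)_1=P_1$, so $\dim V=p_g-p_1$. By 1.2.3 there is a map
$$\mathcal F_1=\Omega^1(-1)^q\oplus(\Omega^2)^{p_g-p_1}\to\mathcal A$$
inducing isomorphisms $H^1_*(\mathcal F_1)\cong H^1(\mathcal A(1))$ and $H^2_*(\mathcal F_1)\cong V$. The image $N$ of $H^0_*(\mathcal F_1)$ lies in $R_{\ge3}$.

Lift a minimal system of homogeneous generators of $R'/N$ to $R'$. It has the generator $1$ in degree $0$, none in degree $1$, and $\dim R_2-p_2$ in degree $2$. It defines a map $\mathcal F_0\to\mathcal A$ with $\mathcal F_0$ split. The sum $\gamma:\mathcal F=\mathcal F_0\oplus\mathcal F_1\to\mathcal A$ has image $R'$ on $H^0_*$, so it is surjective. Its kernel $\iota:\mathcal G\to\mathcal F$ is a vector bundle by 2.1.1.

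*$\mathcal G$ is elementary.* Since $\gamma$ is injective on $H^1_*$ and on $H^2_*$, we have
$$H^1_*(\mathcal G)=R/R',\qquad H^2_*(\mathcal G)=H^1_*(\mathcal A)/H^1(\mathcal A(1)).$$
These are concentrated in degrees $1$ and $0$ respectively, so 1.2.4 applies.

*$\iota$ is minimal.* It is zero on $H^1_*$ and $H^2_*$, which by 1.2.1 takes care of the summands $\Omega^1(-1)$ and $\Omega^2$. The minimal choice of generators means that $H^0_*(\mathcal G)\to H^0_*(\mathcal F_0)$ lands in $\mathfrak mH^0_*(\mathcal F_0)$. This takes care of the line bundles.

*$\mathcal G$ has no summand $\mathcal O(-1)^*=\mathcal O(-s)$.* Such a summand would give a class $0\ne\eta\in H^3(\mathcal G)$ with $\mathfrak m\eta=0$. Its image in $H^3(\mathcal F)$ is zero: otherwise (B) would give a map $\mathcal F\to\mathcal O(-s)$ which is nonzero on the summand, against minimality. So $\eta=\delta\xi$ with $\xi\in H^2(\mathcal A)$, where $\delta:H^2_*(\mathcal A)\to H^3_*(\mathcal G)$ is the connecting map. The kernel of $\delta$ is $V$, which lies in degree $0$. Hence $\mathfrak m\xi=0$, that is $\xi\in V$. Then $\eta=0$, a contradiction.

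The resolution is therefore admissible. Comparing it with its transpose, 2.2.2 gives $\mathcal G\cong\mathcal F^*$. Finally, $H^0(\mathcal F(l))\to R'_l$ is bijective for $l\le2$, so $H^0(\mathcal F^*(l))=0$ for $l\le 2$. A summand $\mathcal O(-m)$ of $\mathcal F$ gives a nonzero section of $\mathcal F^*(s+1-m)$, whence $m\le s-2$. ∎

### 2.3. Symmetry and rank condition

For a morphism $\alpha$ of bundles, $\mathcal I_r(\alpha)$ is the ideal sheaf of its $r\times r$ minors. The determinant of a morphism between elementary bundles of equal rank is a homogeneous polynomial. If it is nonzero, its order along an irreducible hypersurface equals the generic length of the cokernel there, by the Smith normal form over a discrete valuation ring. The following lemma does not involve $S$.

**Lemma 2.3.1.** *Let $\mathcal F=\mathcal O\oplus\mathcal E$ be elementary of rank $r+1$. Let $\alpha:\mathcal F^*\to\mathcal F$ have irreducible determinant $f$, and assume $\operatorname{im}\alpha=\operatorname{im}\alpha^*$. Let $Y$ be defined by $f$, let $\mathcal Q=\operatorname{coker}\alpha$, and let $\alpha':\mathcal F^*\to\mathcal E$ be the second component of $\alpha$. Then:*

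1. *$\mathcal Q$ is a torsion-free $\mathcal O_Y$-module of rank one;*
2. *$\alpha^{-1}-(\alpha^*)^{-1}$ has no poles, so it is a morphism $\mathcal F\to\mathcal F^*$;*
3. *$\mathcal I_r(\alpha)=\mathcal I_r(\alpha')$ if and only if $\mathcal Q$ is a graded commutative $\mathcal O_Y$-algebra with unit the image of $1\in\mathcal O$. This structure is then unique.*

*Proof.* Off $Y$ there is nothing to prove. At a point of $Y$ choose a homogeneous basis $e_0=1,e_1,\dots,e_r$ of $\mathcal O\oplus\mathcal E$ and the dual basis of $\mathcal F^*$. Let $\beta$ be the adjugate matrix of $\alpha$, so that $\alpha\beta=\beta\alpha=f$.

The stalk $Q$ of $\mathcal Q$ is killed by $f$. If $\beta x=fy$, then $x=\alpha y$. So $\beta$ embeds $Q$ in a free $\mathcal O_Y$-module. The generic length of $Q$ is $1$, and 1 follows.

Embed $Q$ in the field $F=\operatorname{Frac}(P/(f))$, and let $v_i\in F$ be the image of $e_i$. Over $F$ the matrix $\alpha$ has corank one. Since $\operatorname{im}\alpha=\operatorname{im}\alpha^*$, the vector $(v_i)$ spans both its left and its right kernel. So the rows and the columns of $\beta$ are multiples of $(v_i)$, and
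$$\beta_{ij}=\lambda v_iv_j\quad\text{in }F,\qquad\lambda\neq0.\tag{2.2}$$
In particular $f$ divides $\beta-\beta^t$, which is 2.

The ideals $\mathcal I_r(\alpha)=(\beta_{ij})$ and $\mathcal I_r(\alpha')=(\beta_{i0})$ both contain $f$. By (2.2) their images in $F$ are $\lambda Q^2$ and $\lambda v_0Q$, where $Q^2$ is spanned by the products of two elements of $Q$. So the ideals are equal if and only if $v_0\ne0$ and $Q$ is closed under $(x,y)\mapsto xy/v_0$. As $Q$ has rank one, this is the only possible bilinear product with unit $v_0$, so the local products glue. They respect degrees because $\beta_{00}\cdot(v_iv_j/v_0)=\beta_{ij}v_0$. ∎

**Proposition 2.3.2.** *In 2.2.3 one can take $\mathcal G=\mathcal F^*$ and $\iota=\alpha$, with $\alpha=\alpha^*$. Moreover $\det\alpha=f$ up to a nonzero scalar.*

*Proof.* By 2.2.2 there is an isomorphism $g:\mathcal F\to\mathcal G^*$ taking $\operatorname{im}\iota$ to $\operatorname{im}\iota^*$. The minimal maps $\alpha_0=g^{-1}\iota^*$ and $\alpha_0^*=\iota(g^*)^{-1}$ both have image $\ker\gamma$. Their cokernel $\mathcal A$ is supported on $Y$ with generic length one, so their determinant is $f$ up to a scalar. By 2.3.1, $h=\alpha_0^{-1}-(\alpha_0^*)^{-1}$ is a morphism. Put
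$$\alpha=\tfrac12(\alpha_0+\alpha_0^*)=\alpha_0\big(1+\tfrac12h\alpha_0^*\big).$$
The last factor is invertible by (D). Thus $\alpha$ is symmetric, minimal and injective, with image $\ker\gamma$. ∎

### 2.4. The coefficients of $\mathcal E(\phi)$

**Definition 2.4.1.** For $3\le m\le s-2$ let
$$y_m=\dim T^0_m(\mathcal A),\qquad k_m=\dim\ker\big(T^0_m(\mathcal O)\to T^0_m(\mathcal A)\big).$$
Set $\varepsilon_m=1$ if, after renumbering the variables,
$$m=w_3=w_0+w_1+w_2+1,\qquad k_m=1,\qquad\sigma_3\notin(\sigma_0,\sigma_1,\sigma_2)R,$$
and set $\varepsilon_m=0$ otherwise. We denote by $\mathcal E(\phi)$ the bundle $\mathcal E$ of 2.2.3 with $b_m$ replaced by
$$c_m(\phi)=y_m-z^0_m-z^{-1}_{m'}+k_m+k_{m'}-\varepsilon_m .$$

With the change of index $j=2-m$, this is the bundle of [Ca, Definition 3.3.1]. For the wording of the condition $\varepsilon_m=1$, see the appendix.

**Proposition 2.4.2.** *We have $b_m=c_m(\phi)$.*

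*Proof.* By 1.3.1, the resolution of 2.3.2 gives an exact sequence
$$T^0_m(\mathcal F^*)\xrightarrow{M_m}T^0_m(\mathcal F)\to T^0_m(\mathcal A)\to T^1_m(\mathcal F^*)\to0,$$
whose last three terms have dimensions $z^0_m+b_m$, $y_m$ and $z^{-1}_{m'}$. So it suffices to prove
$$\operatorname{rk}M_m=k_m+k_{m'}-\varepsilon_m.\tag{2.3}$$
Write
$$M_m=\begin{pmatrix}a&u\\u'&0\end{pmatrix}:T^0_m(\mathcal O^*)\oplus T^0_m(\mathcal E^*)\to T^0_m(\mathcal O)\oplus T^0_m(\mathcal E).$$
The last block is zero because it consists of the components $\mathcal O(-m)\to\mathcal O(-m)$ of $\alpha$. By 1.3.1(1) and the symmetry of $\alpha$, the map $M_{m'}$ is the transpose of $M_m$. Also $k_m=\dim\big(\operatorname{im}M_m\cap T^0_m(\mathcal O)\big)$.

If $z^0_{m'}=0$, then $T^0_m(\mathcal O^*)=0$. So $\operatorname{rk}M_m=k_m$ and $k_{m'}=\varepsilon_m=0$, and (2.3) holds. The case $z^0_m=0$ follows by transposition.

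Otherwise both $m$ and $m'$ are weights. Their sum is $s+1$, so they belong to the same variable, say $m=m'=w_3=w_0+w_1+w_2+1$. Now $a$ is a scalar, $u$ is a row, $u'$ is a column, and $u=0$ if and only if $u'=0$. If $u\ne0$, then $\operatorname{rk}M_m=2$ and $k_m=1$. If $u=0$, then $\operatorname{rk}M_m=k_m\le1$. Hence, with $\mathfrak a=(x_0,x_1,x_2)$, formula (2.3) follows from
$$u\neq0\iff\sigma_3\in\mathfrak aR.\tag{2.4}$$

To prove (2.4), reduce the exact sequence $H^0_*(\mathcal F^*)\to H^0_*(\mathcal F)\to R'\to0$ modulo $\mathfrak a$ and take degree $m$. Only generators of degree $0$ or $m$ contribute. None of the degrees $1+w_i+w_j$ and $s-w_i$ equals $m$, so only the summands $\mathcal O$ and $\mathcal O(-m)$ contribute. Also $(R'/\mathfrak aR')_m=(R/\mathfrak aR)_m$, since $m-w_i\ge3$ for $i\le2$. We obtain
$$\mathbb K^{b_m}\xrightarrow{\binom u0}\mathbb Kx_3\oplus\mathbb K^{b_m}\to(R/\mathfrak aR)_m\to0,$$
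and $x_3$ maps to the class of $\sigma_3$. ∎

**Remark 2.4.3.** A footnote to [Ca, Proposition 3.2.6] leaves open whether the correction ever occurs. It does. Let $w=(1,1,1,4)$ and let $S_0$ be the double plane $x_3^2=g(x_0,x_1,x_2)$, where $g$ defines a smooth octic. Then $R=P/(x_3^2-g)$ and $\mathcal E=0$. The complex $\mathcal N_4$ is the twisted Koszul complex of $x_0,x_1,x_2$, which is exact along $Y$. So $y_4=0$, $k_4=1$ and $\varepsilon_4=1$, and indeed $c_4=0-1-0+1+1-1=0$.

### 2.5. Main theorem

**Theorem 2.5.1 (Canonaco).** *Let $S_0$ be a minimal surface of general type and $\phi:S\to Y\subset\overline{\mathbb P}$ a good birational weighted canonical projection. There is an exact sequence*
$$0\to(\mathcal O\oplus\mathcal E(\phi))^\vee(-1-s)\xrightarrow{\ \alpha=\binom{\alpha^{(1)}}{\alpha'}\ }\mathcal O\oplus\mathcal E(\phi)\to\phi_*\mathcal O_S\to0$$
*in which $\alpha$ is minimal and:*

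1. *$\alpha=\alpha^*$;*
2. *$\det\alpha$ is an irreducible polynomial, defining $Y$;*
3. *$\mathcal I_r(\alpha)=\mathcal I_r(\alpha')$, where $r=\operatorname{rk}\mathcal E(\phi)$;*
4. *the graded relative spectrum $X$ of $\operatorname{coker}\alpha$ is standard, and $X_0$ is a surface with at most rational double points.*

*Conversely, let $\mathcal E$ be an elementary bundle without summands $\mathcal O(-1)$, and let $\alpha:(\mathcal O\oplus\mathcal E)^*\to\mathcal O\oplus\mathcal E$ be minimal and satisfy 1, 2, 3. Then $\operatorname{coker}\alpha$ is naturally a graded coherent sheaf of commutative $\mathcal O_Y$-algebras. If 4 holds as well, the minimal resolution $\pi_0:S_0\to X_0$ is a minimal surface of general type with canonical model $X_0$. It extends to a morphism $\pi:S\to X$ of standard graded schemes, the composite $\phi:S\to X\to Y$ is a good birational weighted canonical projection, and $\mathcal E\cong\mathcal E(\phi)$.*

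The bundles allowed in the converse of [Ca] are the sums of $\Omega^1(-1)$, $\Omega^2$ and $\mathcal O(-l)$ with $2\le l\le s-1$, so they are all covered.

*Proof.* The sequence, its minimality, and properties 1 and 2 are given by 2.3.2 and 2.4.2. Property 3 follows from 2.3.1, since $\mathcal A$ is an algebra with unit $\gamma(1)$. Property 4 holds because the spectrum of $\mathcal A$ is the canonical model with structure sheaf $\bigoplus_n\omega_{X_0}^n$.

Conversely, by 2.3.1, $\mathcal Q=\operatorname{coker}\alpha$ is a graded sheaf of domains with the same field of fractions as $\mathcal O_Y$. Assume 4, and write $\mathcal O_X=\bigoplus_n\mathcal L^n$. The surface $X_0$ is integral, Gorenstein and finite over $\operatorname{Proj}P$. The $x_i$ give sections $\sigma_i$ of $\mathcal L^{w_i}$ whose nonvanishing loci are affine and cover $X_0$. Hence $\mathcal L$ is ample, and we are in the setting of 2.1.1 with $\mathcal A=\mathcal Q$. By symmetry,
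$$\psi_*\Big(\bigoplus_n\omega_{X_0}\otimes\mathcal L^n\Big)\cong\mathcal Ext^1(\mathcal Q,\mathcal O(-s))\cong(\operatorname{coker}\alpha^*)(1)=\psi_*\Big(\bigoplus_n\mathcal L^{n+1}\Big).$$
This isomorphism is $\mathcal O_Y$-linear. It is then $\mathcal Q$-linear, because both sides are torsion-free and $\mathcal Q$ lies in the field of fractions of $\mathcal O_Y$. As $\psi$ is affine, we get $\omega_{X_0}\cong\mathcal L$.

Since $X_0$ has only rational double points, $\omega_{S_0}\cong\pi_0^*\mathcal L$ is nef and big. So $S_0$ is minimal of general type with canonical model $X_0$, and this isomorphism extends $\pi_0$ to $\pi$. The projection $\phi$ defined by the $\sigma_i$ is good, and $\phi_*\mathcal O_S=\mathcal Q$. It is birational because $\mathcal Q$ has rank one on $Y$.

Finally, $\alpha$ gives an admissible resolution of $\phi_*\mathcal O_S$. By 2.2.2 we have $\mathcal O\oplus\mathcal E\cong\mathcal O\oplus\mathcal E(\phi)$, and we cancel $\mathcal O$ by (D). ∎

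## Appendix. The exceptional clause in terms of Beilinson complexes

Assume $m=w_3=w_0+w_1+w_2+1$ and $k_m=1$. In this case [Ca] subtracts $1$ when a certain chain map $\tilde\varphi\varphi$ is nonzero. We recall its definition, twisted by $\mathcal O(-2)$, and show that the condition is $\sigma_3\notin\mathfrak aR$.

Call *Beilinson complex* a bounded complex of sums of the bundles in 1.3.1(3). The definition presupposes the following facts from [Ca, §§2.2, 2.4, 3.2].

- Each sheaf is represented by a unique minimal Beilinson complex.
- Derived morphisms between Beilinson complexes are homotopy classes of chain maps.
- The minimal complex $\mathcal Z$ of $\mathcal O$ is a left resolution, with $\mathcal Z^0=\mathcal O(-2)^{p_2}\oplus\bigoplus_{w_i\ge3}\mathcal O(-w_i)$.

Let $\mathcal Y$ be the minimal complex of $\mathcal A$. Then $\varphi:\mathcal Z\to\mathcal Y$ represents the unit $\mathcal O\to\mathcal A$, and $\tilde\varphi:\mathcal Y\cong\mathcal Y^*[1]\to\mathcal Z^*[1]$ is its transpose. In [Ca] the term $\mathcal O$ is appended to $\mathcal Z$ and $\varphi$ is extended by zero, which does not affect the composite.

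**Proposition A.1.** *$\tilde\varphi\varphi\ne0$ if and only if $\sigma_3\notin\mathfrak aR$.*

*Proof.* Here $\mathcal N_m$ is the twisted Koszul complex of $x_0,x_1,x_2$. Since $k_m=1$, the element $x_3$ is zero in $\mathcal A/\mathfrak a\mathcal A$, where it is also invertible. So $\mathcal A/\mathfrak a\mathcal A=0$ and $T^\bullet_m(\mathcal A)=0$. By 1.3.1(3) and minimality, $T^0_m$ then kills every term of $\mathcal Y$.

Moreover $M_m$ is invertible. So either $b_m=0$, or $b_m=1$ and $u\ne0$. By (2.4), the upper left entry of $M_m^{-1}$ is nonzero exactly when $\sigma_3\notin\mathfrak aR$.

Let $\mathcal C$ be the cone of a chain map $\mathcal Z^*\oplus\mathcal E^*\to\mathcal Z\oplus\mathcal E$ representing $\alpha$. Applied termwise, $T^0_m$ turns $\mathcal C$ into the two-term complex $M_m$. The inclusion $e:\mathcal Z\to\mathcal C$ and the projection $p:\mathcal C\to\mathcal Z^*[1]$ satisfy $pe=0$. Choose homotopy equivalences $\mu:\mathcal C\to\mathcal Y$ and $\nu:\mathcal Y\to\mathcal C$ over $\mathcal A$, with $\nu\mu-1=dh+hd$. Then $T^0_m(h)=-M_m^{-1}$.

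The map $\varphi$ is homotopic to $\mu e$. After rescaling, $\tilde\varphi$ is homotopic to $p\nu$, because both represent nonzero elements of $\operatorname{Ext}^1(\mathcal A,\mathcal O^*)=H^0(\mathcal A)=\mathbb K$. Hence
$$\tilde\varphi\varphi=d\xi+\xi d,$$
where $\xi-phe$ is a sum of maps factoring through terms of $\mathcal Y$.

By the positions of the two complexes, $\xi$ is a single map $\mathcal Z^0\to(\mathcal Z^0)^*$. Since $s+1=2m$, its only possible component is a scalar $\mathcal O(-m)\to\mathcal O(-m)$. Applying $T^0_m$ shows that this scalar is the upper left entry of $-M_m^{-1}$.

If $\tilde\varphi\varphi=0$, then $\xi d=0$. So $\xi$ factors through $\mathcal O$, and it vanishes because $H^0((\mathcal Z^0)^*)=0$. Thus $\tilde\varphi\varphi\neq0$ if and only if $\xi\ne0$. ∎
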